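# The first excited state of the focusing nonlinear Schrödinger equation and of Manakov systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary focusing nonlinear Schrödinger equation is studied for complex-valued and vector-valued fields, in every dimension $N\ge2$ and for every energy-subcritical power $p$. Among all bound states that are not ground states, one of least action is shown to exist. No symmetry is imposed. Its action lies strictly between two and five times that of the ground state. The main obstacle is a ring of four distant solitons with phase steps $\pi/2$, which is in equilibrium to leading order. It is handled by comparing two interactions of higher order, which exchange dominance at $p=2\sqrt2-1$. For $N\le 6$, stationary four-soliton rings are also constructed whose diameter diverges as $p$ increases to this value.

**Contents.** 1. Introduction and main results. 2. Preparatory estimates. 3. Existence of a first excited state. Appendix A. Equilibria of at most four points.

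## 1. Introduction and main results

We study the bound states, that is, the nonzero $H^1$ solutions, of

$$-\Delta u+u=|u|^{p-1}u,\qquad u:\mathbb R^N\to\mathbb R^M. \tag{1.1}$$

For $\mathbb R^M=\mathbb C$ they are the profiles of the standing waves $e^{\mathrm it}u(x)$ of the focusing nonlinear Schrödinger equation. For $\mathbb R^M=\mathbb C^2$ and $p=3$, (1.1) is the stationary Manakov system, which describes self-trapped light with two polarization components.

The bound states of least action, the ground states, are completely known through the work of Gidas–Ni–Nirenberg [GNN81] and Kwong [Kwo89]. For $N\ge2$ there are many others. They include the radial solutions of Berestycki–Lions [BL83], the vortices of Lions [Lio86], the nonradial solutions of Bartsch–Willem [BW93], and the networks of solitons of Musso–Pacard–Wei [MPW12] and Ao–Musso–Pacard–Wei [AMPW16].

The question treated here is whether (1.1) has a *first excited state*: does the action take a second smallest value on the set of all bound states? In a class with compact Sobolev embedding, such as radial functions, the answer is standard; see [BDL23] for theory and computations. To our knowledge the question has remained open for the full set of bound states.

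The closest results concern real solutions. Weth [Wet06] proved that the action of sign-changing solutions stays a positive distance above twice the ground state action. Upper bounds by a fixed multiple of the ground state action were obtained in higher dimensions by Clapp–Srikanth [CS16], and for the zero mass equation by Clapp–Maia–Pellacci [CMP22].

Such bounds do not give compactness. A minimizing sequence of excited states might split into several ground states which drift apart while remaining in equilibrium. The constructions in [MPW12, AMPW16] show that distant solitons can balance each other when there are many of them. One must therefore find how many solitons an equilibrium needs, and then produce an excited state whose action is too small to pay for that many. We carry out both steps for all $N\ge2$, all $M\ge2$ and all subcritical $p$.

### 1.1. The variational problem

Throughout,

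$$N\ge2,\qquad M\ge2,\qquad 1<p<\frac{N+2}{N-2},\qquad q:=p+1,$$

where the upper bound is $\infty$ if $N=2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H=H^1(\mathbb R^N;\mathbb R^M)$, and $\|\cdot\|_q$ for the $L^q$ norm. A dot denotes the Euclidean product. Put $F(u)=|u|^q/q$ and $f(u)=|u|^{p-1}u$. Bound states are the nonzero critical points of the action

$$I(u)=\frac12\|u\|^2-\int F(u)\,dx .$$

Let $Q$ be the positive radial solution of the scalar equation, and let $m:=I(Q)=(\frac12-\frac1q)\|Q\|^2$. The *ground states* are the functions $\zeta Q(\cdot-y)$ with $\zeta\in\mathbb S^{M-1}$ and $y\in\mathbb R^N$. Every other bound state is an *excited state*. We consider

$$E:=\inf\{I(u):u\text{ is an excited state}\}. \tag{1.2}$$

A special role is played by the exponent

$$p_*:=2\sqrt2-1,$$

which is subcritical exactly when $N\le6$.

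### 1.2. Main results

**Theorem 1.1 (Existence of a first excited state).** *The infimum (1.2) is attained, and every minimizing sequence has a subsequence which converges in $\mathcal H$ after translations. Moreover,*

1. *$2m<E<5m$;*
2. *$E<4m$ if $p<p_*$.*

The next theorem shows that $p_*$ reflects a property of the equation and is not an artifact of the proof.

**Theorem 1.2 (Stationary rings of four solitons).** *Let $2\le N\le6$ and $\mathbb R^M=\mathbb C$, and let $Q$ belong to the exponent $p_*$. Let $\xi_0,\dots,\xi_3$ be the consecutive vertices of a square of side one centered at the origin. For all $p<p_*$ close to $p_*$ there are a bound state $u_p$ of (1.1) and a number $d_p$ such that, as $p\uparrow p_*$,*

$$d_p\to\infty,\qquad \Big\|u_p-\sum_{j=0}^3\mathrm i^{\,j}\,Q(\cdot-d_p\xi_j)\Big\|\to0 .$$

At $p=p_*$ itself no sequence of bound states behaves in this way, by Proposition 3.2.

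**Remark 1.3.** Theorem 1.1 does not identify the minimizer or assert its uniqueness. The assumption $M\ge2$ is needed in our proof, because the trial functions have a winding phase.

The proof of Theorem 1.1 rests on two balance laws for distant solitons. One comes from translations and the other from rotations of the target space. Together they rule out two or three solitons. For four solitons they leave only a ring with phases $1,\mathrm i,-1,-\mathrm i$.

In a square ring of side $d$, neighbors exert no force at the leading order $e^{-d}$. Opposite corners repel at order $e^{-\sqrt2d}$, while neighbors attract nonlinearly at order $e^{-qd/2}$. If $p\ge p_*$, the repulsion prevents equilibrium, and it suffices to find an excited state below $5m$. If $p<p_*$, the attraction produces an excited state below $4m$, so four solitons never have to be excluded.

Translational balance conditions of this type are familiar from [MPW12, AMPW16]. The use of polygonal trial functions to get below a compactness threshold follows [CS16, CMP22]; see also Clapp–Pistoia [CP23]. Rings of solitons with a staircase phase were studied in optics by Desyatnikov–Kivshar [DK02].

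## 2. Preparatory estimates

We use the following known properties of $Q$; see [GNN81, Kwo89, Wei85, CGNT07]. Set $\nu=(N-1)/2$.

**(Q1)** $Q$ is decreasing in $r=|x|$ and is the only positive $H^1$ solution up to translation. Its translates and their nonzero multiples are the only real minimizers of $\|w\|/\|w\|_q$. As $r\to\infty$, one has $Q(r)\sim -Q'(r)\sim Ar^{-\nu}e^{-r}$ with $A>0$.

**(Q2)** The kernel of $I''(\zeta Q)$ is spanned by the functions $\zeta\partial_lQ$, $1\le l\le N$, and $\xi Q$ with $\xi\perp\zeta$. The form $I''(\zeta Q)$ is coercive on the orthogonal complement in $\mathcal H$ of this kernel and $\zeta Q$.

Here (Q2) is the usual statement for $-\Delta+1-pQ^{p-1}$ in the direction $\zeta$, and for $-\Delta+1-Q^{p-1}$ in each orthogonal direction. The functional $I$ is $C^2$, and $I''$ is uniformly continuous on bounded sets.

A sequence with $I(u_n)\to c$ and $I'(u_n)\to0$ is called a Palais–Smale sequence at level $c$.

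**Lemma 2.1 ([Lio84, BC87]; see also [Wil96, Chapter 8]).** *Let $(u_n)$ be a Palais–Smale sequence at a level $c>0$. Along a subsequence there are bound states $w_1,\dots,w_\ell$ and centers $x_{i,n}$, with $|x_{i,n}-x_{j,n}|\to\infty$ for $i\neq j$, such that*

$$\Big\|u_n-\sum_{i=1}^\ell w_i(\cdot-x_{i,n})\Big\|\to0,\qquad c=\sum_{i=1}^\ell I(w_i).$$

The proof in these references, by Lions' vanishing lemma and the Brezis–Lieb lemma, does not depend on the number of components. We call the $w_i$ profiles. Next comes a vector version of the usual energy doubling argument.

**Lemma 2.2.** *Every excited state satisfies $I(u)>2m$.*

*Proof.* The function $u$ is continuous by elliptic regularity. If its range lay in a ray, it would be a ground state by the maximum principle and (Q1). So it takes nonzero values $a,b$ with $\xi:=a/|a|-b/|b|\ne0$. Then $\phi=\xi\cdot u$ changes sign and solves $-\Delta\phi+\phi=|u|^{q-2}\phi$. Testing with $\phi_\pm$ gives

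$$\|Q\|_q^{q-2}\|\phi_\pm\|_q^2<\|\phi_\pm\|^2=\int|u|^{q-2}\phi_\pm^2\le\Big(\int_{\{\pm\phi>0\}}|u|^q\Big)^{1-2/q}\|\phi_\pm\|_q^2 .$$

The first inequality is strict because the minimizers in (Q1) have no zeros. Hence $\|u\|_q^q>2\|Q\|_q^q$. Since $I(u)=(\frac12-\frac1q)\|u\|_q^q$, the claim follows. ∎

A *$k$-configuration*, $k\ge2$, is a function

$$z=\sum_{i=1}^kU_i,\qquad U_i=\zeta_iQ_i,\qquad Q_i=Q(\cdot-x_i),\qquad |\zeta_i|=1 .$$

We write $d_{ij}=|x_i-x_j|$ and $d=\min_{i\ne j}d_{ij}$. All estimates below are for $d\to\infty$, uniformly over configurations with fixed $k$.

The basic interaction is

$$\varepsilon(r):=\langle Q,Q(\cdot-re)\rangle=\int Q^p\,Q(\cdot-re)\,dx>0,\qquad |e|=1 .$$

By (Q1), $Q(x-re)/Q(r)$ tends to $\exp(x\cdot e)$ and is bounded by $C(1+|x|)^\nu e^{|x|}$. The same holds for $-\partial_rQ(x-re)/Q(r)$. Dominated convergence gives the familiar asymptotics (compare [BL90])

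$$\varepsilon(r)\sim-\varepsilon'(r)\sim Br^{-\nu}e^{-r},\qquad B>0. \tag{2.1}$$

For $x\in\mathbb R^N$, let $r_1\le r_2\le\dots$ be the ordered distances from $x$ to the centers, and put $a_l=Q(r_l)$. Our error terms are

$$\mathcal E:=\int\big(a_1^{q-2}a_2^2+a_1a_2^{q-1}\big)\,dx,\qquad \mathcal T:=\int a_1^{q-2}a_2a_3\,dx,$$

with $\mathcal T=0$ if $k=2$.

**Lemma 2.3.**

1. *$\mathcal E=o(\varepsilon(d))$. If $p\ge p_*$, then $\mathcal E=o(\varepsilon(\sqrt2d))$.*
2. *If $q\le3$, then $\mathcal T\lesssim e^{-(q/2+1/20)d}$.*
3. *$\int a_1^pa_2\le e^{-d+o(d)}$.*

*Proof.* Suppose that $\varphi\ge\max\{r_1,\mu d\}$ on a set $D$. Writing $e^{-\varphi}\le e^{-(1-\delta)\mu d}e^{-\delta r_1}$ with arbitrary $\delta\in(0,1)$, we get

$$\int_De^{-\varphi}\,dx\le e^{-\mu d+o(d)}. \tag{2.2}$$

Since $a_l\lesssim e^{-r_l}$ and $r_1+r_2\ge d$, this proves (3).

For (2), let $h_1,h_2,h_3$ be the vectors from $x$ to the three nearest centers. Then

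$$3d^2\le\sum_{i<j}|h_i-h_j|^2\le3\sum_i|h_i|^2\le9r_3^2 .$$

Using also $r_2\ge d/2$, we find

$$(q-2)r_1+r_2+r_3=(q-2)(r_1+r_2)+(3-q)r_2+r_3\ge\Big(\frac q2+\frac1{\sqrt3}-\frac12\Big)d .$$

Now (2.2) gives (2).

For (1), let $0<s\le\min\{1,q-2\}$. Since $Q$ is bounded, the integrand of $\mathcal E$ is at most $Ca_1a_2^{1+s}$. We claim that

$$\int a_1a_2^{1+s}\,dx\lesssim d^{-(1+s)\nu}e^{-(1+s/2)d}. \tag{2.3}$$

By summing over pairs, it suffices to treat the two centers $(\pm d/2,0)$. For $x=(t,y)\in\mathbb R\times\mathbb R^{N-1}$,

$$r_2\ge d/2+|t|,\qquad r_1+r_2\ge\sqrt{d^2+4|y|^2}.$$

By (2.2), the region $|t|>d/4$ contributes at most $e^{-(1+3s/4)d+o(d)}$. Where $|t|\le d/4$, both distances are at least $d/4$. There the integrand is at most

$$Cd^{-(2+s)\nu}\,e^{-sd/2-s|t|}\,e^{-\sqrt{d^2+4|y|^2}} .$$

Since $\sqrt{d^2+4|y|^2}-d\gtrsim\min\{|y|^2/d,|y|\}$, the $y$-integral of the last factor is $O(d^\nu e^{-d})$. This proves (2.3), and the first assertion of (1) follows.

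If $p\ge p_*$, we may take $s=2\sqrt2-2$. Then (2.1) and (2.3) give $\mathcal E\lesssim d^{-s\nu}\varepsilon(\sqrt2d)$. ∎

For $u\ne0$ define

$$J(u):=\max_{t>0}I(tu)=\Big(\frac12-\frac1q\Big)\Big(\frac{\|u\|}{\|u\|_q}\Big)^{2q/(q-2)} .$$

Applying (Q1) to $|u|$ shows that $J\ge m$.

**Lemma 2.4.** *Every $k$-configuration satisfies*

$$\|I'(z)\|^2\lesssim\mathcal E, \tag{2.4}$$

$$I(z)=km-\sum_{i<j}(\zeta_i\cdot\zeta_j)\,\varepsilon(d_{ij})+O(\mathcal E), \tag{2.5}$$

$$I(z)=km+\sum_{i<j}\big[I(U_i+U_j)-2m\big]+O(\mathcal T), \tag{2.6}$$

$$0\le J(z)-I(z)\le e^{-2d+o(d)}. \tag{2.7}$$

*Proof.* At a given point, relabel so that $|U_l|=a_l$. We use $|f'(u)|\lesssim|u|^{q-2}$ and expand around $U_1$. First,

$$\Big|f(z)-\sum_if(U_i)\Big|\lesssim a_1^{q-2}a_2 .$$

Each $U_i$ solves (1.1), so this gives (2.4). It also gives $|I'(z)z|\lesssim\int a_1^pa_2$.

Both $\|z\|^2$ and $\|z\|_q^q$ tend to $k\|Q\|^2$. The maximum of $t\mapsto I(tz)$ is therefore uniformly nondegenerate and close to $t=1$. Hence $J(z)-I(z)\lesssim|I'(z)z|^2$, and Lemma 2.3(3) yields (2.7).

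Next,

$$\Big|F(z)-\sum_iF(U_i)-\sum_{i\ne j}f(U_i)\cdot U_j\Big|\lesssim a_1^{q-2}a_2^2+a_1a_2^{q-1}.$$

Together with $\int f(U_i)\cdot U_j=\langle U_i,U_j\rangle=(\zeta_i\cdot\zeta_j)\varepsilon(d_{ij})$, this gives (2.5).

Finally, put $D_{ij}=F(U_i+U_j)-F(U_i)-F(U_j)$. Up to errors $O(a_1^{q-2}a_2a_3)$,

$$F(z)=F(U_1+U_2)+\sum_{j\ge3}f(U_1)\cdot U_j,\qquad D_{1j}=f(U_1)\cdot U_j\quad(j\ge3).$$

The terms $F(U_j)$ with $j\ge3$ and $D_{ij}$ with $2\le i<j$ are also of this size. Thus

$$F(z)=\sum_iF(U_i)+\sum_{i<j}D_{ij}+O(a_1^{q-2}a_2a_3).$$

The corresponding identity for the quadratic part of $I$ is exact, so (2.6) follows. ∎

Let $\mathcal K_i$ denote the kernel of $I''(U_i)$.

**Lemma 2.5.** *There is $c>0$ such that, for $d$ large and $v\perp\mathcal K_1,\dots,\mathcal K_k$,*

$$\|I''(z)v\|\ge c\|v\|,\qquad I''(z)[v,v]\ge c\|v\|^2-\frac1c\sum_i\langle v,U_i\rangle^2 .$$

*Proof.* Take configurations $z_n$ with $d_n\to\infty$, and unit vectors $v_n$ satisfying the orthogonality conditions. Along a subsequence, $\zeta_{i,n}\to\zeta_i$ and $v_n(\cdot+x_{i,n})\rightharpoonup w_i$. Then $w_i\perp\ker I''(\zeta_iQ)$ and $\sum_i\|w_i\|^2\le1$. Local compactness and the decay of $Q$ give

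$$I''(z_n)[v_n,v_n]\to1-\sum_i\|w_i\|^2+\sum_iI''(\zeta_iQ)[w_i,w_i]. \tag{2.8}$$

If the first inequality fails, we can arrange that $I''(z_n)v_n\to0$. Then each $w_i$ lies in the kernel and therefore vanishes. The limit in (2.8) is $1$, a contradiction.

If the second inequality fails, we can arrange that $\langle v_n,U_{i,n}\rangle\to0$ for all $i$ and that the limit in (2.8) is nonpositive. But then $w_i\perp\zeta_iQ$, and (Q2) makes the limit positive. ∎

## 3. Existence of a first excited state

### 3.1. Absence of small clusters

A *$k$-cluster* is a sequence of bound states $u_n$, for a fixed exponent $p$, such that $\|u_n-z_n\|\to0$ for some $k$-configurations $z_n$ with $d_n\to\infty$.

We may assume that $v_n=u_n-z_n$ is orthogonal to every $\mathcal K_i$. To arrange this, minimize $\|u_n-z\|$ over all unit vectors $\zeta_i$ and all centers within distance one of the original centers. The minimum tends to zero, so the displacements of the centers do too. The minimum is then interior, which gives the orthogonality.

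We drop the index $n$ and set

$$e_{ij}=\frac{x_j-x_i}{d_{ij}},\qquad \omega_{ij}=-\varepsilon'(d_{ij})\,\zeta_i\cdot\zeta_j,\qquad W=\max_{i\ne j}|\omega_{ij}| .$$

**Lemma 3.1 (Balance laws).** *Along a $k$-cluster, for every $i$,*

$$\sum_{j\ne i}\omega_{ij}e_{ij}=O(\mathcal E), \tag{3.1}$$

$$\sum_{j\ne i}\varepsilon(d_{ij})\,\zeta_j=O(\mathcal E+W). \tag{3.2}$$

*Proof.* We have $0=I'(u)=I'(z)+I''(z)v+o(\|v\|)$. Lemma 2.5 and (2.4) give $\|v\|^2\lesssim\mathcal E$.

Fix $i$. Let $\psi$ be either $\zeta_i\partial_lQ_i$, or $\xi Q_i$ with a unit vector $\xi\perp\zeta_i$. Then $|\psi|\lesssim Q_i$. Put

$$w=u-U_i,\qquad \Lambda=f(u)-f(U_i)-f'(U_i)w .$$

Since $I'(u)=I'(U_i)=0$ and $I''(U_i)\psi=0$, we have $\int\Lambda\cdot\psi=0$. We claim the pointwise bound

$$\Big|\Lambda-\sum_{j\ne i}f(U_j)\Big|\,Q_i\lesssim a_1^{q-2}a_2^2+a_1a_2^{q-1}+|v|^2+|v|^q. \tag{3.3}$$

Suppose first that $Q_i=a_1$, so that $|w|\lesssim a_2+|v|$. We use Taylor's formula if $|w|\le a_1/2$, and the bound $|\Lambda|\lesssim|w|^p$ otherwise. This gives

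$$|\Lambda|a_1\lesssim a_1^{q-2}|w|^2+|w|^q .$$

Also $|f(U_j)|a_1\le a_1a_2^{q-1}$ for $j\ne i$. So (3.3) holds in this case.

Suppose next that $Q_j=a_1$ for some $j\ne i$, so that $Q_i\le a_2$. Then

$$|f(u)-f(U_j)|\,Q_i\lesssim(a_1+|v|)^{q-2}(a_2+|v|)^2 .$$

All other terms on the left of (3.3) are bounded by $Ca_2^{q-1}(a_1+|v|)$. Distinguishing $|v|\le a_2$ from $|v|>a_2$ gives (3.3) again.

Integrating (3.3), we obtain

$$\sum_{j\ne i}\langle U_j,\psi\rangle=\sum_{j\neq i}\int f(U_j)\cdot\psi=O(\mathcal E).$$

The choices $\psi=\zeta_i\partial_lQ_i$ give (3.1). The choices $\psi=\xi Q_i$ show that the component of the sum in (3.2) orthogonal to $\zeta_i$ is $O(\mathcal E)$. Its component along $\zeta_i$ is $O(W)$ by (2.1). ∎

**Proposition 3.2 (No small clusters).** *There are no $2$-clusters and no $3$-clusters. If $p\ge p_*$, there are no $4$-clusters.*

*Proof.* Consider a $k$-cluster with $k\le4$. We pass to subsequences whenever a bounded quantity needs to converge.

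**Step 1 (The leading order forces a ring of four).** Put

$$\alpha_{ij}=\lim\frac{\varepsilon(d_{ij})}{\varepsilon(d)}\in[0,1],\qquad \sigma_i=\lim\zeta_i .$$

Call $\{i,j\}$ a *bond* if $\alpha_{ij}>0$. By (2.1), bonds satisfy $d_{ij}=d+O(1)$. At least one $\alpha_{ij}$ equals $1$.

On each connected component of the graph of bonds, fix an index $i_0$ and let $y_i=\lim(x_i-x_{i_0})/d$. These points have mutual distances at least one, with equality on bonds. Divide (3.1) by $\varepsilon(d)$ and use Lemma 2.3(1) to get

$$\sum_{j\ne i}\alpha_{ij}(\sigma_i\cdot\sigma_j)(y_j-y_i)=0,$$

where the sum runs over the component of $i$. By Lemma A.1,

$$\sigma_i\cdot\sigma_j=0\ \text{ on every bond},\qquad\text{and hence}\qquad W=o(\varepsilon(d)). \tag{3.4}$$

Now (3.2) yields

$$\sum_{j\ne i}\alpha_{ij}\sigma_j=0\qquad\text{for every }i. \tag{3.5}$$

Let $\{i,j\}$ be a bond, and take the product of (3.5) with $\sigma_j$. We find a bond $\{i,l\}$ with $\sigma_j\cdot\sigma_l<0$. Then $l\ne j$, and by (3.4) the pair $\{j,l\}$ is not a bond.

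Thus every vertex that has a bond has at least two, and is not bonded to some other vertex. This forces $k=4$, with exactly two bonds at each such vertex. The two neighbors of a vertex are not bonded, so the graph is a cycle of length four. Label it $1,2,3,4$. By (3.5),

$$\sigma_3=-\sigma_1,\qquad\sigma_4=-\sigma_2,\qquad\alpha_{12}=\alpha_{23}=\alpha_{34}=\alpha_{41}=1. \tag{3.6}$$

This proves the first assertion.

**Step 2 (The diagonals put equal loads on the sides).** Assume now that $p\ge p_*$. Any four points in Euclidean space satisfy

$$d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2 .$$

So one diagonal has length at most $\sqrt2d+O(1)$. By (2.1) and (3.6),

$$W\gtrsim\varepsilon(d_{13})+\varepsilon(d_{24})\gtrsim\varepsilon(\sqrt2d). \tag{3.7}$$

Lemma 2.3(1) gives $\mathcal E=o(W)$. The limits $\beta_{ij}=\lim\omega_{ij}/W$ are not all zero, and (3.1) gives

$$\sum_{j\ne i}\beta_{ij}\frac{y_j-y_i}{|y_j-y_i|}=0\qquad\text{for every }i. \tag{3.8}$$

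No three of the $y_i$ are collinear. For example, if $y_1,y_2,y_3$ were collinear, then $|y_1-y_3|=2$, and both $y_2$ and $y_4$ would be the midpoint of $y_1$ and $y_3$.

At each vertex, the three coefficients in (3.8) are therefore either all zero or all nonzero. It follows that no $\beta_{ij}$ vanishes and that the four points are coplanar. They form a rhombus, so

$$y_3-y_1=(y_2-y_1)+(y_4-y_1).$$

Then (3.8) gives $\beta_{12}=\beta_{14}$. Repeating this at the other vertices shows that all four sides carry the same coefficient $\beta\ne0$. With $\theta:=W/\varepsilon(d)$, we conclude that

$$(\zeta_1+\zeta_3)\cdot(\zeta_2+\zeta_4)=(4\beta+o(1))\,\theta. \tag{3.9}$$

**Step 3 (The sides cannot carry this load).** By (3.2) for $i=1$ and (3.7),

$$\varepsilon(d_{12})\zeta_2+\varepsilon(d_{14})\zeta_4=O(W).$$

Since $\zeta_2$ and $\zeta_4$ are unit vectors, this implies $\varepsilon(d_{12})-\varepsilon(d_{14})=O(W)$. Therefore $\zeta_2+\zeta_4=O(\theta)$. In the same way $\zeta_1+\zeta_3=O(\theta)$.

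The left side of (3.9) is thus $O(\theta^2)$. This is impossible, because $\theta>0$ by (3.7) and $\theta\to0$ by (3.4). ∎

### 3.2. Excited states below the cluster thresholds

In this subsection the target space is $\mathbb C$. An isometric embedding $\mathbb C\subset\mathbb R^M$ carries the resulting excited states to every $M\ge2$.

Write $x=(x',x'')\in\mathbb C\times\mathbb R^{N-2}$, and call $\{x'=0\}$ the axis. For $k\in\{4,5\}$, let $g(x',x'')=(e^{2\pi\mathrm i/k}x',x'')$ and

$$\mathcal H_k:=\{u\in H^1(\mathbb R^N;\mathbb C):u\circ g=e^{2\pi\mathrm i/k}u\}.$$

This space contains no ground state, since ground states have constant phase. It does contain the rings

$$z_d:=\sum_{j=0}^{k-1}e^{2\pi\mathrm ij/k}\,Q(\cdot-g^jx_0),\qquad x_0=\Big(\frac d{2\sin(\pi/k)},0\Big),$$

whose centers form a regular polygon of side $d$.

**Lemma 3.3.** *Let $k=5$, or let $k=4$ and $p<p_*$. Then $J(z_d)<km$ for all large $d$.*

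*Proof.* For $k=5$, (2.5), (2.7) and Lemma 2.3(1) give

$$J(z_d)=5m-\big(5\cos\tfrac{2\pi}5+o(1)\big)\varepsilon(d)<5m .$$

Let $k=4$ and $q<2\sqrt2$. Neighboring summands $U_i,U_j$ are pointwise orthogonal, so

$$I(U_i+U_j)-2m=-\frac1q\int\Big[(Q_i^2+Q_j^2)^{q/2}-Q_i^q-Q_j^q\Big]dx .$$

The integrand is increasing in each of $Q_i$ and $Q_j$. It is therefore at least $(2^{q/2}-2)\min\{Q_i,Q_j\}^q$. Integrating over the unit ball around the midpoint of the two centers gives

$$I(U_i+U_j)-2m\le-e^{-qd/2+o(d)} .$$

By (2.5), applied to two solitons, each diagonal contributes $O(e^{-\sqrt2d})$ to (2.6). Using Lemma 2.3(2) and (2.7), we obtain

$$J(z_d)-4m\le-e^{-qd/2+o(d)}+O\big(e^{-\sqrt2d}+e^{-(q/2+1/20)d}\big).$$

This is negative for large $d$, since $q/2<\sqrt2$. ∎

Ekeland's principle converts these inequalities into Palais–Smale sequences.

**Lemma 3.4.** *Let $\mathcal X$ be the fixed space of a finite group of linear isometries preserving $I$. Let $\mathcal S\subset\mathcal X$ be a sphere centered at $0$, and let $\mathcal A\subset\mathcal S$ be closed and nonempty. Assume that $c:=\inf_{\mathcal A}J<\inf_{\partial\mathcal A}J$, where the boundary is relative to $\mathcal S$ and may be empty. Then there are $w_n\in\mathcal A$ and $t_n>0$ such that $(t_nw_n)$ is a Palais–Smale sequence for $I$ at level $c$.*

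*Proof.* By [Eke74] there is a minimizing sequence $(w_n)$ such that $w_n$ minimizes $J+\frac1n\|\cdot-w_n\|$ on $\mathcal A$. For large $n$ it lies in the interior of $\mathcal A$. Since $J$ is homogeneous of degree zero, $J'(w_n)|_{\mathcal X}\to0$.

Choose $t_n$ with $I(t_nw_n)=J(w_n)$. Then $t_n$ has a positive limit, and $J'(w_n)=t_nI'(t_nw_n)$. By invariance, the gradient of $I$ at a point of $\mathcal X$ lies in $\mathcal X$. Hence $I'(t_nw_n)\to0$ on the whole space. ∎

**Lemma 3.5.** *Let $(u_n)\subset\mathcal H_k$ be a Palais–Smale sequence at a level $c\in(0,km)$. In its decomposition from Lemma 2.1, all centers stay at bounded distance from the axis, and all profiles are excited states.*

*Proof.* There are fewer than $k$ profiles. A ball of fixed radius around $x_{i,n}$ carries $L^2$ mass of $u_n$ bounded away from zero. By symmetry, so does the ball around each $g^jx_{i,n}$. Along a subsequence, each of these $k$ points therefore stays at bounded distance from one of the centers.

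If the distance of $x_{i,n}$ from the axis were unbounded, the $k$ points would separate along a subsequence. This would require $k$ different centers, which is impossible.

Let $y_n$ be the projection of $x_{i,n}$ onto the axis. The functions $u_n(\cdot+y_n)$ belong to $\mathcal H_k$, and a subsequence converges weakly to a translate of $w_i$. This translate belongs to $\mathcal H_k$, so $w_i$ is not a ground state. ∎

**Corollary 3.6.** *One has $E<5m$. If $p<p_*$, then $E<4m$.*

*Proof.* Apply Lemma 3.4 with $\mathcal X=\mathcal H_k$ and $\mathcal A=\mathcal S$. By Lemma 3.3 the level is below $km$. By Lemma 3.5, any profile is an excited state with action below $km$. ∎

### 3.3. Compactness of minimizing sequences

*Proof of Theorem 1.1.* By Lemma 2.2 and Corollary 3.6, $2m\le E<5m$. Let $(u_n)$ be a sequence of excited states with $I(u_n)\to E$. It is a Palais–Smale sequence, so Lemma 2.1 gives profiles $w_1,\dots,w_\ell$ with

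$$E=\sum_{i=1}^\ell I(w_i).$$

Suppose that all profiles are ground states. Then $E=\ell m$, so $2\le\ell\le4$, and a subsequence of $(u_n)$ is an $\ell$-cluster. If $p<p_*$, Corollary 3.6 even gives $\ell\le3$. In both ranges of $p$ this contradicts Proposition 3.2.

Hence some profile is an excited state. Its action is at least $E$, so it is the only profile and its action equals $E$. By Lemma 2.1, a translated subsequence of $(u_n)$ converges to it in $\mathcal H$. Lemma 2.2, applied to this minimizer, gives $E>2m$. ∎

### 3.4. Stationary rings near the borderline exponent

At $p_*$, the repulsion along the diagonals creates a barrier around very large square rings. For slightly smaller $p$ the barrier persists, while Lemma 3.3 provides functions behind it whose action is below the splitting level.

*Proof of Theorem 1.2.* Objects without a subscript belong to $p_*$, and those with subscript $p$ belong to the exponent $p$. We take $k=4$. After a rotation, the ring in the theorem is $z_{d_p}$. Put

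$$\mathcal X=\big\{u\in\mathcal H_4:\ u(\overline{x'},x'')=\overline{u(x',x'')},\ \ u(x',-x'')=u(x',x'')\big\},$$

$$\mathcal S=\{u\in\mathcal X:\|u\|=2\|Q\|\},\qquad \rho(u)=\inf_{d\ge1}\big(\|u-z_d\|^2+\varepsilon(\sqrt2d)\big).$$

The rings $z_d$ lie in $\mathcal X$, and $\sqrt\rho$ is Lipschitz continuous.

**Step 1 (A barrier at $p_*$).** We show that there are $c_0,\eta_0>0$ such that

$$J(u)\ge4m+c_0\,\rho(u)\qquad\text{for all }u\in\mathcal S\text{ with }\rho(u)\le\eta_0. \tag{3.10}$$

If $\rho(u)$ is small, then $u$ is close to some $z_{d_0}$ with $d_0$ large. The minimum of $\|u-z_d\|$ over $|d-d_0|\le1$ is then interior. At this minimum, $v=u-z_d$ is small and orthogonal to $\partial_dz_d$.

Let $Q_0=Q(\cdot-x_0)$. By rotational symmetry, $v\perp\partial_1Q_0$. The two other symmetries in the definition of $\mathcal X$ give $v\perp\mathrm iQ_0$ and $v\perp\partial_lQ_0$ for $l\ge2$. Rotating once more, we see that $v$ is orthogonal to all four kernels $\mathcal K_j$.

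Write $\delta=\varepsilon(\sqrt2d)$. Since $\|z_d\|^2=4\|Q\|^2-4\delta$ and $u\in\mathcal S$,

$$8\langle v,U_j\rangle=2\langle v,z_d\rangle=4\delta-\|v\|^2 .$$

By (2.4), (2.5) and Lemma 2.3(1),

$$I(z_d)=4m+(2+o(1))\delta,\qquad\|I'(z_d)\|=o(\sqrt\delta).$$

Taylor's formula and the second inequality of Lemma 2.5 give, as $\rho(u)\to0$,

$$J(u)\ge I(u)\ge4m+2\delta+\frac c2\|v\|^2-o\big(\delta+\|v\|^2\big).$$

Since $\delta+\|v\|^2\ge\rho(u)$, this proves (3.10).

**Step 2 (Local minimization for $p<p_*$).** Fix a small $\eta\in(0,\eta_0]$ and let $\mathcal A=\{u\in\mathcal S:\rho(u)\le\eta\}$.

As $p\to p_*$, the $L^{p+1}$ norms converge uniformly on bounded subsets of $H^1$. Hence $m_p\to m$, and $J_p\to J$ uniformly on $\mathcal A$. The functions $Q_p$ form a radial minimizing family for $J$ with $\|Q_p\|\to\|Q\|$. Radial compactness and (Q1) give $Q_p\to Q$ in $H^1$.

Let $p<p_*$ be close to $p_*$. By (3.10), $\inf_{\partial\mathcal A}J_p>4m_p$. On the other hand, the ring built from $Q_p$, normalized to lie in $\mathcal S$, belongs to $\mathcal A$ for all large $d$. Lemma 3.3 then gives

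$$c_p:=\inf_{\mathcal A}J_p<4m_p .$$

Lemma 3.4 provides a Palais–Smale sequence $(t_nw_n)$ for $I_p$ at level $c_p$, with $w_n\in\mathcal A$. By Lemmas 3.5 and 2.2, each of its profiles has action above $2m_p$. So there is only one profile.

Its center stays at bounded distance from the axis. The center is also bounded along the axis, since the sequence is even in $x''$. Thus a subsequence converges strongly to a bound state $u=tw$ with $w\in\mathcal A$ and $I_p(u)=c_p$.

**Step 3 (Passage to the limit).** By (3.10) and Step 2, $c_p\to4m$ as $p\uparrow p_*$. Since

$$c_p=4t^2\Big(\frac12-\frac1{p+1}\Big)\|Q\|^2,$$

we get $t\to1$. Moreover, $w\in\mathcal A$ implies

$$\|w-z_d\|^2+\varepsilon(\sqrt2d)\le2\eta$$

for some $d\ge1$. Finally, let $\eta=\eta(p)$ tend to zero sufficiently slowly as $p\uparrow p_*$. Because $\varepsilon$ is positive and continuous, the corresponding $d$ tend to infinity, and $\|u-z_d\|\to0$. ∎

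## Appendix A. Equilibria of at most four points

This appendix contains the geometric fact used in Step 1 of Proposition 3.2.

**Lemma A.1.** *Let $k\le4$, and let $y_1,\dots,y_k\in\mathbb R^N$ have mutual distances at least one. Let $s_{ij}=s_{ji}$ be real numbers which vanish unless $|y_i-y_j|=1$. If*

$$\sum_{j\ne i}s_{ij}(y_j-y_i)=0\qquad\text{for every }i,$$

*then all $s_{ij}$ vanish.*

*Proof.* Suppose not, and discard the points at which all coefficients vanish. Let $y_i$ be an extreme point of the convex hull of the remaining points.

The unit vectors $y_j-y_i$ with $s_{ij}\ne0$ are linearly dependent. They are distinct, and no two are opposite because $y_i$ is extreme. So there are exactly three of them, and they span a plane. In particular, the convex hull is a planar polygon.

The angle between any two of these vectors is at least $\pi/3$. The interior angle of the polygon at $y_i$ is therefore at least $2\pi/3$. This holds at every vertex, which is impossible for a triangle or a quadrilateral. ∎
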